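# The moments of the height of a random binary search tree do not converge: a disproof of Robson's convergence conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The centred mean and the variance of the height of a random binary search tree, and the expected number of its deepest leaves, are known to be asymptotically periodic. It has been open whether the periodic functions are constant. We prove that none of them is. This disproves Robson's convergence conjecture. More generally, no central moment or cumulant of order at least two converges, for the height or the saturation level, in the binary search tree or the Yule tree. The number of deepest leaves has no limit law. The proof uses no numerical computation. It rests on a blow-up analysis of the travelling wave in the complex plane and a Liouville theorem for the system $u_{j+1}'=-u_j^2$.

## 1. Introduction

Start with a single leaf, and repeatedly replace a uniformly chosen leaf by a node with two leaves. This gives the random binary search tree with $n$ leaves. Let $H_n$ be its largest leaf depth (the *height*), $S_n$ its smallest leaf depth (the *saturation level*), and $F_n$ the number of leaves at depth $H_n$.

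If every leaf splits at rate one, we obtain the Yule tree. Its corresponding parameters are $\tilde H_t=H_{N_t}$, $\tilde S_t=S_{N_t}$ and $\tilde F_t=F_{N_t}$, where $N_t$ is an independent Yule process.

The equations $c=2e^\theta$, $c\theta=c-1$ have two solutions, with $c=c^+=4.311\ldots$ and $c=c^-=0.373\ldots$. We use the first for heights and the second for saturation levels, and put
$$a_t=ct-\frac{3}{2\theta}\log t .$$

### Previous results

Reed [8] and Drmota [4] proved that $\mathbb EH_n=a_{\log n}+O(1)$ and $\operatorname{Var}H_n=O(1)$. *Robson's convergence conjecture* states that $\mathbb EF_n$ converges; see [5], and [9] for background. It is usually stated for the $F_n/2$ deepest internal nodes.

Drmota [5] proved that $\mathbb EF_n$ is bounded and asymptotically periodic, and obtained a similar result for the variance. He left open whether the periodic functions are constant. He also found that any oscillation of $\mathbb EF_n$ is at most of order $10^{-4}$, and that $\mathbb EF_n$ increases up to $n=10^5$; see [3, §3.3].

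Using Aïdékon's theorem [1], Corre [3] identified the subsequential limit laws of $H_n-a_{\log n}$ and $\tilde H_t-a_t$. He showed that $\mathbb E\tilde H_t-a_t$, $\operatorname{Var}\tilde H_t$ and $\mathbb E\tilde F_t$ are periodic functions of $a_t$ up to $o(1)$, and likewise for the binary search tree. He lists as open problems whether these three quantities converge, whether $\mathbb EF_n$ converges, and whether $\mathbb EF_n$ is increasing [3, §§3.1, 3.3].

For comparison, the number of deepest leaves of a *uniform* binary tree does have a limit law [2].

### New results

All these questions have a negative answer.

**Theorem 1.**

(a) Let $\xi$ be $\tilde H_t$ or $\tilde S_t$, or let $\xi$ be $H_n$ or $S_n$ with $t=\log n$. Consider $\mathbb E\xi-a_t$, or any central moment or cumulant of $\xi$ of order $r\ge2$. This quantity equals $P(a_t)+o(1)$ for a **non-constant** real-analytic function $P$ of period one. In particular, it does not converge.

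(b) We have
$$\liminf_{n\to\infty}\mathbb EF_n<c^+<\limsup_{n\to\infty}\mathbb EF_n,$$
and the same holds for $\mathbb E\tilde F_t$. Thus Robson's convergence conjecture is false, and $\mathbb EF_n$ is not eventually monotone.

(c) Neither $F_n$ nor $\tilde F_t$ converges in distribution.

These oscillations can be extremely small. That of $\mathbb E\tilde H_t-a_t$ is below $10^{-17}$ (Section 7.2). We detect them by proving that the periodic functions blow up in the complex plane.

For a $1$-periodic function $P$ holomorphic in a given strip $|\Im z|<y$, put
$$\|P\|_t^2=\int_0^1|P(x+i(y-t))|^2\,dx,\qquad \gamma(P)=\limsup_{t\downarrow0}\frac{\log^+\|P\|_t}{\log(1/t)} .$$

**Theorem 2.** Let $X$ be a real random variable with exponentially decaying tails. Suppose that $v(x)=\mathbb P(X>x)$ is $C^1$ and satisfies
$$v'(x+1)=\alpha v(x+1)+\beta v(x)+\kappa v(x)^2 \tag{1}$$
with real constants $\alpha,\beta$ and $\kappa\neq0$. Define the $1$-periodic functions
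$$M_j(x)=\mathbb E\big(\lceil X-x\rceil+x\big)^j .$$
There is $y_0\in(0,\infty)$ such that every $M_j$ extends holomorphically to $|\Im z|<y_0$, and in this strip
$$\tfrac12<\gamma(M_1)\le1,\qquad \gamma(M_j)\le\gamma(M_1)\quad(j\ge1).$$

**Outline.** The function $v$ is entire, and $y_0$ is the height at which it stops being bounded (Section 2). At distance $2^{-m}$ from that height, only the translates $v(\cdot+k)$ with $k=m+O(1)$ matter (Section 3). After rescaling, they become pure exponentials with frequencies in ratio two (Section 4), so they cannot cancel in the sum defining $M_1$ (Section 5). Section 6 proves the strict inequality $\gamma(M_1)>1/2$. We need it because passing from the Yule tree to the binary search tree lowers $\gamma$ by exactly $1/2$. Section 7 deduces Theorem 1.

Combining rescaling with a Liouville theorem is a familiar strategy in the study of blow-up; see, for example, [7]. The non-cancellation mechanism is that of Hadamard gap series.

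**Conventions.** Sections 2–6 assume the hypotheses of Theorem 2. The positive constants $C,\eta,\nu,\delta$ may change from line to line. We use the *two-constants theorem*: if a holomorphic function is bounded by $B$ in a domain and by $B\varepsilon$ on a segment in it, then it is bounded by $B\varepsilon^{\omega(z)}$, where $\omega$ is the harmonic measure of the segment in the slit domain.

## 2. The critical strip

**Lemma 3.** The function $v$ is entire. Put $\Lambda(y)=\sup_{|\Im z|\le y}|v(z)|$ and $y_0=\sup\{y:\Lambda(y)<\infty\}$.

1. On each strip $|\Im z|\le Y$, we have $|1-v(z)|\le C_Ye^{\eta\Re z}$ for $\Re z\le0$, and $|v(z)|\le\exp(C_Y2^{\Re z})$ for $\Re z\ge0$.
2. We have $0<y_0<\infty$, and $\delta\le t\Lambda(y_0-t)\le C$ for $0<t\le y_0$.
3. For each $y<y_0$, $v(z)$ decays exponentially as $\Re z\to+\infty$, uniformly in $|\Im z|\le y$.

*Proof.* Consider an equation $U'=\mathcal F(U)$ in $\ell^\infty$, where $\mathcal F$ is a bounded linear map plus a bounded quadratic map. Its power series solutions are majorized by solutions of a scalar equation $w'=K(w+w^2)$. This gives two facts about a solution with $\|U(z_0)\|\le\rho$.

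* (A) If $\rho\ge1$, it is holomorphic and bounded by $2\rho$ on $|z-z_0|\le1/(4K\rho)$.
* (B) Given $R$, if $\rho$ is small enough, it is holomorphic and bounded by $C_R\rho$ on $|z-z_0|\le R$.

Letting $x\to-\infty$ in (1) gives $\alpha+\beta+\kappa=0$. Hence $U(x)=(1-v(x-k))_{k\ge0}$ solves an equation of this type. By (B), $v$ extends to the far left of each strip, with the first bound in part 1. The integrated form of (1),
$$v(z+1)=e^\alpha v(z)+\int_0^1e^{\alpha s}(\beta v+\kappa v^2)(z-s)\,ds,$$
extends $v$ to the whole strip. It also shows that the suprema $A_k\ge1$ of $|v|$ over $\{\Re z\le k,\ |\Im z|\le Y\}$ satisfy $A_{k+1}\le CA_k^2$. This proves part 1.

Applying (A) to $(v(z+k))_{k\in\mathbb Z}$ gives $\Lambda\big(y+1/(4K\Lambda(y))\big)<\infty$ whenever $\Lambda(y)<\infty$. Thus $y_0>0$, and the lower bound in part 2 holds if $y_0<\infty$.

Equation (1) and Cauchy's estimate give $\Lambda(y)^2\le Ch^{-1}\Lambda(y+h)$ for $0<h\le1$. For $y<y_0$, set $d=\min(1,(y_0-y)/2)$ and iterate with $h=d/2,d/4,\dots$. Since $\Lambda(y+d)<\infty$,
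$$\Lambda(y)\le\prod_{n\ge1}(C2^n/d)^{2^{-n}}=4C/d .$$
If $y_0$ were infinite, $v$ would be a bounded non-constant entire function. So $y_0<\infty$, and part 2 follows.

Part 3 follows from the decay on the real axis and the two-constants theorem on discs with real centres. ∎

Write $z_{x,t}=x+i(y_0-t)$. By the three lines theorem and the symmetry $v(\bar z)=\overline{v(z)}$,
$$\Lambda(y_0-t)=\sup_{x\in\mathbb R}|v(z_{x,t})| .$$

For $x\ge0$, apply the three circles theorem about $x$ with radii $y_0(1-2^{-x-1})$ and $y_0+1$. On these circles Lemma 3 bounds $|v|$ by $C2^x$ and $\exp(C2^x)$ respectively. Therefore
$$|v(z_{x,t})|\le C2^x\exp\big(C2^x\max(-t,0)\big)\qquad(x\ge-2,\ -1\le t\le y_0). \tag{2}$$
The range $-2\le x\le0$ is included by compactness.

## 3. Frequencies double

**Proposition 4.** For $x\ge-2$ and $0<t\le y_0$,
$$|v(z_{x,t})|\le C2^xe^{-\nu2^xt}+Ce^{-\eta x}/t. \tag{3}$$

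*Proof.* All estimates below are uniform in $x\in[0,1]$. On the unit disc put
$$g_k(\zeta)=v(x+k+y_0\zeta),\qquad \|g\|=\sup_{|\zeta|<1}(1-|\zeta|)|g(\zeta)| .$$
By Lemma 3, $\|g_k\|\le C$, and $g_k\to0$ exponentially fast on compact subsets.

For real $n$, let $V_n$ be the space of holomorphic functions of finite norm that vanish to order at least $n$ at $0$. Put $D_k(n)=\operatorname{dist}(g_k,V_n)$, which is zero for $n\le0$. By Montel's theorem the distance is attained, at a function of norm at most $2\|g_k\|$. We will show that $D_k(\nu2^k)$ is exponentially small.

*Step 1: a recursion.* Equation (1) gives
$$g_{k+1}=g_{k+1}(0)e^{\alpha y_0\zeta}+J(\kappa g_k^2+\beta g_k),\qquad Jg(\zeta)=y_0\int_0^\zeta e^{\alpha y_0(\zeta-w)}g(w)\,dw .$$
The operator $J$ does not lower the order of vanishing. Radial integration gives
$$\|J(fg)\|\le C\|f\|\|g\|,\qquad \|Jg\|\le C\max_{|\zeta|\le\rho}|g|+C(1-\rho)\|g\|\quad(0<\rho<1). \tag{4}$$

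For $n\le n'$, write $g_k=h_1+r_1=h_2+r_2$, where $h_1\in V_n$ and $h_2\in V_{n'}$ are best approximations. Then
$$g_k^2=(2h_1h_2-h_2^2)+2r_1h_2+r_2^2,$$
and the term in parentheses vanishes to order at least $n+n'$. Hence, for a constant $A$,
$$D_{k+1}(n+n')\le A\big(D_k(n)+D_k(n')^2\big)+e_k, \tag{5}$$
where $e_k=C|g_{k+1}(0)|+C\|Jg_k\|$.

If $h\in V_l$ with $l\ge2$, Schwarz's lemma gives
$$|h(\zeta)|\le4l\|h\||\zeta|^l\qquad(|\zeta|\le1-1/l). \tag{6}$$
Consequently $\|Jh\|\le C\|h\|/l$ and $\max_{|\zeta|\le\rho}|h|\le C_\rho\|h\|/l$. Take $h$ to be a best approximation of $g_k$, and apply (4) to $g_k-h$. After enlarging $A$, we get, for all $\rho\in(0,1)$ and $l\ge2$,
$$e_k\le A(1-\rho)D_k(l)+C_\rho\big(1/l+e^{-\eta_\rho k}\big). \tag{7}$$

*Step 2: solving the recursion.* Choose $p>0$, then $\rho<1$, then $\lambda\in[3/4,1)$, such that
$$2A+1\le(9/8)^p,\qquad A(1-\rho)3^p\le\tfrac12,\qquad \lambda^p\ge\max(\tfrac12,e^{-\eta_\rho}).$$
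For large $n_*$ and $k_0$, define
$$n_{k_0}=n_*,\quad w_{k_0}=\tfrac{1-\lambda}{12}n_*,\qquad n_{k+1}=2(n_k-6w_k),\quad w_{k+1}=2\lambda w_k .$$
Then $n_*/2\le2^{k_0-k}n_k\le n_*$ and $w_k/n_k\ge\lambda^{k-k_0}(1-\lambda)/12$. Taking first $n_*$ and then $k_0$ large, we can therefore ensure
$$C_\rho\Big(\frac2{n_k}+e^{-\eta_\rho k}\Big)\le\frac12\Big(\frac{2w_k}{3n_k}\Big)^p\quad(k\ge k_0),\qquad D_{k_0}(n_*)\le\Big(\frac{w_{k_0}}{n_*}\Big)^p. \tag{8}$$
The second condition can be met because every Taylor coefficient of $g_k$ tends to zero.

We claim that for $k\ge k_0$,
$$D_k(n_k-s)\le(w_k/s)^p\qquad\text{for all }s>0. \tag{9}$$
For $k=k_0$ this follows from (8). Assume it for $k$. Then (7) with $l=n_k/2$, together with (8), gives $e_k\le(2w_k/3n_k)^p$.

Given $s>0$, put $\tau=6w_k+s/2$, so that $n_{k+1}-s=2(n_k-\tau)$. If $\tau\ge n_k$ there is nothing to prove. Otherwise use (5) with $n=n_k-3\tau/2$ and $n'=n_k-\tau/2$. Since $2w_k/\tau\le1/3$,
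$$
\begin{aligned}
D_{k+1}(n_{k+1}-s)&\le A\Big(\frac{2w_k}{3\tau}\Big)^p+A\Big(\frac{2w_k}{\tau}\Big)^{2p}+e_k\\
&\le(2A+1)\Big(\frac{2w_k}{3\tau}\Big)^p\le\Big(\frac{3w_k}{4\tau}\Big)^p\le\Big(\frac{w_{k+1}}s\Big)^p .
\end{aligned}
$$
This proves (9).

*Step 3: the pointwise bound.* With $l=n_k/2\asymp2^k$, (9) gives $D_k(l)\le C\lambda^{pk}$. Evaluate $g_k$ at $\zeta=i(1-t/y_0)$, and bound its best approximation by (6). This gives (3) at $x+k$ when $t\ge y_0/l$. For smaller $t$, and for $k<k_0$, use (2). ∎

## 4. A Liouville theorem

**Theorem 5.** Let $(u_j)_{j\in\mathbb Z}$ be entire functions, not all zero, with $u_{j+1}'=-u_j^2$. Suppose that for some $A,\nu>0$ and all $j$,
$$|u_j(z)|\le A2^je^{A2^j|z|}\quad(z\in\mathbb C),\qquad |u_j(z)|\le A2^je^{-\nu2^j\Re z}\quad(\Re z\ge0).$$
Then
$$u_j(z)=4b2^jh_je^{-b2^jz}$$
for some $b\ge\nu$ and constants $h_j$ with $h_{j+1}=h_j^2$ and $0<|h_j|\le1$.

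*Proof.* Keeping $A$ fixed, let $b$ be the largest admissible value of $\nu$. Define entire functions $h_j(z)$ by the displayed formula. They are bounded by $B=A/(4b)$ on $\Re z\ge0$, and
$$h_j^2=h_{j+1}-\frac{h_{j+1}'}{b2^{j+1}},\qquad h_{j+1}(z)=\int_0^\infty e^{-s}h_j\Big(z+\frac{s}{b2^{j+1}}\Big)^2ds. \tag{10}$$
We have $B\ge1$, since otherwise iterating the second identity would make every $h_j$ vanish. For each $j$, the rescaled sequence $q_n(z)=h_{j+n}(2^{-j}z)$ also satisfies (10). Put $R=8B/b$.

*Step 1. If $\Re\zeta\ge R$, then $|h_j(2^{-j}\zeta)|>1/4$ for all sufficiently negative $j$.*

Suppose that $|q_0(\zeta)|\le1/4$ for the rescaled sequence at some $j$. Cauchy's estimate gives $|q_0'|\le b/8$ on $\zeta+[0,\infty)$, so $|q_0(\zeta+t)|\le\frac14e^{bt/2}$. Since $\int_0^\infty e^{-s/2}ds=2$, induction using (10) yields
$$|q_n(\zeta+t)|\le\tfrac12\big(\tfrac12e^{bt/2}\big)^{2^n}\qquad(n\ge0,\ t\ge0).$$
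Thus $|q_n|\le(3/4)^{2^n}$ on the segment $\zeta+[0,\frac2b\log\frac32]$.

By Hopf's lemma, the harmonic measure of this segment in the slit right half-plane is at least $\delta\Re z$ near $0$. The two-constants theorem gives
$$|q_n(z)|\le Be^{-\delta2^n\Re z}\qquad(n\ge0,\ \Re z>0,\ |z|\le\delta),$$
with $\delta$ independent of $j$ and $n$.

Suppose this happens for arbitrarily negative $j$. Fix $k$ and $z$ with $\Re z>0$, and write $h_k(z)=q_{k-j}(2^jz)$ for such a $j$. We obtain $|h_k(z)|\le Be^{-\delta2^k\Re z}$. So $b+\delta$ is admissible, a contradiction.

*Step 2. The limits as $j\to-\infty$ are constant.*

By the growth bound and Montel's theorem, there is a sequence $j\to-\infty$ along which $h_{j+n}(2^{-j}z)$ converges locally uniformly in $\mathbb C$ for every $n\in\mathbb Z$. Now let $q_n$ denote the limits. They satisfy (10), and by Step 1, $\frac14\le|q_n|\le B$ on $\Re z\ge R2^{-n}$. Put
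$$\ell_n=q_n'/q_n,\qquad \mu_n=\sup_{\Re z\ge R2^{-n}}\Re z\,|\ell_n(z)|\le4B .$$
Logarithmic differentiation of the first identity in (10) gives
$$2\ell_n=\ell_{n+1}-\frac{\ell_{n+1}'}{b2^{n+1}-\ell_{n+1}} .$$
For $\Re z\ge R2^{-n}$, the denominator has modulus at least $b2^n$. Cauchy's estimate on the disc of radius $\Re z/2$ gives $|\ell_{n+1}'(z)|\le4\mu_{n+1}/(\Re z)^2$. Therefore
$$2\mu_n\le\Big(1+\frac4{bR}\Big)\mu_{n+1}\le\frac32\mu_{n+1}.$$
The $\mu_n$ are bounded, so they all vanish. In particular, $q_0$ is a constant of modulus at most $B$.

*Step 3. Each $h_k$ is constant.*

Fix $L>0$. For all sufficiently negative $j$ in the sequence of Step 2, we have $|h_j|\le2B$ on the half-strip
$$\Re z\ge-L2^{-j},\qquad|\Im z|\le L2^{-j}.$$
By (10), $|h_k|\le(2B)^{2^{k-j}}$ there for $k\ge j$. As $L$ is arbitrary,
$$\liminf_{r\to\infty}r^{-1}\log\max_{|z|=r}|h_k(z)|\le0 .$$
Since $h_k$ is bounded on the imaginary axis, the Phragmén–Lindelöf theorem bounds it on the left half-plane. Hence it is constant.

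Finally, (10) gives $h_{j+1}=h_j^2$. These constants are bounded and not all zero, so $0<|h_j|\le1$. ∎

## 5. No cancellation

Summation by parts gives, for real $z$,
$$M_j(z)=z^j+\sum_{k\in\mathbb Z}\big((z+k+1)^j-(z+k)^j\big)\big(v(z+k)-\mathbf 1_{k<0}\big). \tag{11}$$
By Lemma 3, this series extends $M_j$ holomorphically to $|\Im z|<y_0$.

We now allow $t$ to be complex in $z_{x,t}$, so that $z_{x,t+is}=z_{x+s,t}$. The entire functions
$$f_k^x(t)=i\kappa\,v(z_{x+k,t})$$
satisfy
$$(f_{k+1}^x)'=-(f_k^x)^2-i\alpha f_{k+1}^x-i\beta f_k^x. \tag{12}$$

Take integers $m\to\infty$ and points $x_m\in[0,1]$. By (2), after passing to a subsequence,
$$2^{-m}f_{m+j}^{x_m}(2^{-m}t)\longrightarrow u_j(t)\qquad(j\in\mathbb Z)$$
locally uniformly in $\mathbb C$. We call $(u_j)$ a *blow-up limit*. By (2), (3) and (12), it is either zero or of the form in Theorem 5. Moreover,
$$i\kappa\,2^{-m}M_1(z_{x_m,2^{-m}t})\longrightarrow\sum_{j\in\mathbb Z}u_j(t) \tag{13}$$
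locally uniformly on $\Re t>0$. Indeed, the terms with $k<0$ in (11) sum to $O(1)$. After scaling, the terms with $0\le k<m-J$ contribute $O(2^{-J})$ by (2). Those with $k>m+J$ contribute $O(2^{-J})+O(e^{-\eta m})$ by (3).

For a non-zero blow-up limit, the right side of (13) is, on each vertical line, an absolutely convergent exponential sum with distinct frequencies and non-zero coefficients. **It is therefore not identically zero.**

Put $\Phi(x,t)=\sup_{k\in\mathbb Z}|v(z_{x+k,t})|$. For $0<t\le y_0$ this is continuous and at least $1$.

**Lemma 6.** Fix $\varepsilon>0$. Let $A_m$ be the set of $x\in[0,1]$ such that $t\Phi(x,t)\ge\varepsilon$ for some $t\in[2^{-m},2^{1-m}]$. For all large $m$, its Lebesgue measure satisfies
$$4^m|A_m|\le C_\varepsilon\|M_1\|_{2^{-m}}^2 .$$

*Proof.* We claim that for some $\delta>0$, all large $m$ and all $x\in A_m$,
$$\int_{-1}^1\big|2^{-m}M_1(z_{x+2^{-m}s,\,2^{-m}})\big|^2ds\ge\delta. \tag{14}$$
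Otherwise there are $x_m\in A_m$ along which the integral tends to zero. Choose $t_m\in[2^{-m},2^{1-m}]$ and $k_m$ with $t_m|v(z_{x_m+k_m,t_m})|\ge\varepsilon/2$. By Lemma 3, (2) and (3), the differences $k_m-m$ are bounded. So a blow-up limit along this sequence is non-zero. But by (13), its sum vanishes on the segment $1+i[-1,1]$, hence identically. This contradiction proves (14).

Now integrate (14) over $x\in A_m$ and use periodicity. ∎

For small $\varepsilon$ the sets $A_m$ are non-empty, by Lemma 3. So (14) already shows that $M_1$ is unbounded, and hence non-constant.

To compare the different $M_j$, fix $j\ge1$ and set
$$W(x,t)=1+\sum_{k\ge0}(1+k)^j|v(z_{x+k,t})|\qquad(0\le x\le1).$$
Define $\|W\|_t$ and $\gamma(W)$ by integrating $W(x,t)^2$ over $x\in[0,1]$, as before.

**Proposition 7.** $\gamma(M_j)\le\gamma(W)=\gamma(M_1)\le1$.

*Proof.* By (11), both $|M_1|$ and $|M_j|$ at $z_{x,t}$ are at most $CW(x,t)$. By (3), for small $t$,
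$$W(x,t)\le Ct^{-1}\log^j(1/t). \tag{15}$$
It remains to prove $\gamma(W)\le\gamma(M_1)$.

Summing (1) in absolute value gives $|\partial_tW|\le C_j\Phi W$ for almost every $t$. Fix $\varepsilon>0$ and a small $t_0>0$ depending on $\varepsilon$. Given $x$ and $t<t_0$, let $\sigma$ be the least $s\in[t,t_0]$ with $s\Phi(x,s)\ge\varepsilon$. If there is none, put $\sigma=t_0$. Gronwall's inequality gives
$$W(x,t)\le(\sigma/t)^{C_j\varepsilon}W(x,\sigma).$$
If $\sigma<t_0$, then $x\in A_m$ for an $m$ with $2^{-m}\le\sigma\le2^{1-m}$. By (15) and Lemma 6,
$$\|W\|_t^2\le C_\varepsilon\,t^{-2C_j\varepsilon}\log^{2j}(1/t)\Big(1+\sum_{m:\ t/2\le2^{-m}\le t_0}\|M_1\|_{2^{-m}}^2\Big).$$
Thus $\gamma(W)\le\gamma(M_1)+C_j\varepsilon$. Let $\varepsilon\to0$. ∎

## 6. The growth exponent exceeds one half

A single peak of height $1/t$ and width $t$ would give $\gamma(W)=1/2$. We show that some peak is wider by a power of $1/t$.

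Let $\mathcal X$ be the Banach space of measurable functions on $[0,\infty)$ with finite norm $\|G\|=\sup_t(1+t)|G(t)|$. Define
$$TG(t)=\frac12\int_{t/2}^\infty G(s)^2ds,\qquad g_{b,h}(t)=4bhe^{-bt}.$$
The map $T$ is a bounded quadratic map with $\|TG\|\le\|G\|^2$, and $Tg_{b,h}=g_{b,h^2}$. Let
$$\mathcal M=\{g_{b,h}:b,h\in\mathbb C,\ \Re b>0,\ h\ne0\}.$$

For $x\in[-1,2]$, put $G_k^x(t)=2^{-k}f_k^x(2^{-k}t)$ for $t\le2^ky_0$, and $G_k^x(t)=0$ for larger $t$. Then
$$|G_k^x(t)|\le Ce^{-\nu t}+\frac{Ce^{-\eta k}}{1+t},\qquad \|G_{k+1}^x-TG_k^x\|\le Ce^{-\eta k}. \tag{16}$$
The first bound follows from (2) and (3). For the second, integrate (12) from $2^{-k-1}t$ to $y_0$ and multiply by $2^{-k-1}$. The quadratic term gives $TG_k^x$. The boundary term has norm $O(e^{-\eta k})$. By the first bound, the linear terms have norm $O(2^{-k}+ke^{-\eta k})$.

**Step 1: a point that is singular at every scale.** By (16), the compact sets
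$$E_k=\{x\in[0,1]:\|G_k^x\|\ge1/2\}$$
are eventually decreasing. If they were eventually empty, (16) would give $\sup_{x\in[0,1]}\|G_k^x\|\to0$. Since $t|f_k^x(t)|\le\|G_k^x\|$, this would imply $t\Lambda(y_0-t)\to0$, contrary to Lemma 3. So some $x_0$ lies in $E_k$ for all large $k$. Write $G_k=G_k^{x_0}$.

By (2) and (16), the sequence $(G_k)$ is relatively compact in $\mathcal X$. By Theorem 5, each limit point is $g_{b,h}$ with real $b\ge\nu$ and $|h|\le1$. All its iterates under $T$ have norm at least $1/2$, so $|h|=1$. Thus $G_k$ approaches the compact set
$$\mathcal K=\{g_{b,h}:\nu\le b\le C,\ |h|=1\}.$$

**Step 2: $G_k$ approaches $\mathcal M$ exponentially fast.** Let $g=g_{b,h}\in\mathcal K$, and write a perturbation $e\in\mathcal X$ as $e(t)=\exp(-bt)q(t)$. Differentiating $T$ and iterating gives
$$DT^n(g)e\,(t)=2^nh^{2^n-1}\exp(-bt)\,Q(2^{-n}t),\qquad Q=\mathcal A_{2b}\mathcal A_{4b}\cdots\mathcal A_{2^nb}\,q,$$
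where $\mathcal A_\mu q(s)=\int_0^\infty\mu\exp(-\mu r)q(s+r)\,dr$.

The operator $\mathcal A_\mu$ multiplies a bound of the form $C\exp(bs)$ by $(1-b/\mu)^{-1}$, and $(\mathcal A_\mu q)'=\mu(\mathcal A_\mu q-q)$. Since $\prod_{l\ge1}(1-2^{-l})^{-1}<\infty$, we get
$$|Q''(s)|\le C\|e\|\exp(bs)$$
uniformly in $n\ge3$. Taylor's formula now shows that $DT^n(g)e$ is within $C2^{-n}\|e\|$ of the span of $\exp(-bt)$ and $t\exp(-bt)$. This span is the tangent space to $\mathcal M$ at $T^ng$.

Near $\mathcal K$, the set $\mathcal M$ is an embedded smooth manifold, because its parameters are recovered continuously from
$$b=\frac{g(0)-g(1)}{\int_0^1g},\qquad h=\frac{g(0)}{4b}.$$
Fix $n$ large. The estimate on the derivative, with the smoothness of $T^n$, gives
$$\operatorname{dist}(T^nG,\mathcal M)\le\tfrac12\operatorname{dist}(G,\mathcal M)$$
for all $G$ in a neighbourhood of $\mathcal K$. Together with (16), this yields parameters $b_k,h_k$ with
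$$\|G_k-g_{b_k,h_k}\|\le Ce^{-\eta k}. \tag{17}$$
For large $k$, the numbers $\Re b_k$, $|b_k|$ and $|h_k|$ are bounded above and away from zero.

**Step 3: widening the peak.** For $-1\le s\le1$, put $x=x_0+2^{-k}s$ and $h(s)=h_ke^{-ib_ks}$. We claim that
$$\|G_k^x-g_{b_k,h(s)}\|\le Ce^{-\eta k}. \tag{18}$$
Indeed, for $0\le t\le k$, the entire function $2^{-k}f_k^{x_0}(2^{-k}z)-g_{b_k,h_k}(z)$ is uniformly bounded on $|z-t|\le2$, by (2). It is exponentially small on $[t,t+1]$, by (17). The two-constants theorem makes it exponentially small at $z=t+is$, where it equals $G_k^x(t)-g_{b_k,h(s)}(t)$. For $t>k$, use the first bound in (16). This proves (18).

The map $T$ is Lipschitz on bounded sets. So (16) and (18) give
$$\|G_{k+n}^x-g_{b_k,h(s)^{2^n}}\|\le C^{n+1}e^{-\eta k}$$
as long as the right side is at most $1$. Choose $n=\lfloor\varepsilon k\rfloor$, with $\varepsilon>0$ so small that the right side tends to zero.

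At $s=0$, Step 1 implies $|h_k|^{2^n}\ge\delta$. Also $|h(s)|\ge|h_k|$ on at least one of the intervals $[-1,0]$ and $[0,1]$. Hence, for large $k$, we have $|G_{k+n}^x(1)|\ge\delta$ on an $x$-interval of length $2^{-k}$. Reducing $x$ modulo one,
$$\|W\|_{2^{-k-n}}^2\ge\delta\,4^{k+n}2^{-k}.$$
Therefore
$$\gamma(W)\ge\frac12+\frac{\varepsilon}{2(1+\varepsilon)}>\frac12 .$$
With Proposition 7, this proves Theorem 2. ∎

## 7. Proof of Theorem 1

### 7.1. Known limit theorems

Let $\xi_n$ be $H_n$ or $S_n$, and let $\tilde\xi_t=\xi_{N_t}$. We use the following results.

**(K1)** [3, Theorems 2.2 and 2.3, and §4.3]. There is a random variable $X$ with exponentially decaying tails such that $v(x)=\mathbb P(X>x)$ satisfies
$$\sup_{k\in\mathbb Z}|\mathbb P(\tilde\xi_t>k)-v(k-a_t)|\to0 .$$
The function $\phi=1-v$ for the height, or $\phi=v$ for the saturation level, solves $c\phi'(x)=\phi(x)-\phi(x-1)^2$. All moments of $\tilde\xi_t-a_t$ stay bounded as $t\to\infty$.

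**(K2)** [3, Theorem 2.6]. We have
$$\sup_{k\in\mathbb Z}|\mathbb P(\xi_n>k)-\mathbb P(X^*>k-a_{\log n})|\to0,$$
where $X^*=\theta^{-1}\log(Z/\mathbf e)$. Here $Z$ is a positive random variable and $\mathbf e$ is an independent standard exponential variable.

**(K3)** [4]. All centred absolute moments of $H_n$ and $S_n$ are bounded.

By (K1), Theorem 2 applies to $X$, with $(\alpha,\beta,\kappa)=(1,-2,1)/c$ for the height and $(1,0,-1)/c$ for the saturation level.

Define $M_j^*$ from $X^*$ as $M_j$ was defined from $X$. Weak convergence along subsequences and the moment bounds give
$$\mathbb E(\tilde\xi_t-a_t)^j=M_j(-a_t)+o(1),\qquad \mathbb E(\xi_n-a_{\log n})^j=M_j^*(-a_{\log n})+o(1). \tag{19}$$
Every point of $\mathbb R/\mathbb Z$ is a limit point of $a_{\log n}$, since this sequence tends to infinity with increments tending to zero.

The variable $e^{-t}N_t$ converges to a standard exponential variable $\mathbf e'$, so $a_{\log N_t}-a_t\to c\log\mathbf e'$. Conditioning on $N_t$ and comparing (K1) with (K2) gives
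$$X\overset{d}=X^*+c\log\mathbf e', \tag{20}$$
with independent summands. In particular, $X^*$ also has exponentially decaying tails.

### 7.2. From the Yule tree to the binary search tree

If $x$ is uniform on $[0,1]$ and independent of $X$, then $\lceil X-x\rceil+x=X+U$, where $U$ is uniform on $[0,1]$ and independent of $X$. Moreover $X+U\equiv x\pmod 1$. So the Fourier coefficients of $M_j$ are
$$\widehat M_j(n)=\Psi^{(j)}(-2\pi in),\qquad \Psi(s)=\mathbb Ee^{s(X+U)}.$$
The same holds with stars, and (20) gives $\Psi^*(s)=\Psi(s)/\Gamma(1+cs)$.

In particular, for $n\ne0$, (K2) and (20) give
$$|\widehat M_1(n)|=\frac{|\mathbb Ee^{-2\pi inX}|}{2\pi|n|}\le\frac{|\Gamma(1+2\pi icn)\,\Gamma(1+2\pi in/\theta)|}{2\pi|n|}.$$
For $c=c^+$, this yields the bound $10^{-17}$ mentioned in the introduction. It also shows that $M_1$ is holomorphic for $|\Im z|<\frac\pi2(c+1/|\theta|)$. Since $M_1$ is unbounded in $|\Im z|<y_0$, it follows that
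$$y_1:=y_0-\pi c/2>0 .$$

By Stirling's formula, for $n\ge1$ the $l$th derivative of $1/\Gamma(1+cs)$ at $s=-2\pi in$ is
$$O\big(n^{-1/2}e^{\pi^2cn}\log^l(n+1)\big),$$
and for $l=0$ this order is exact. Apply Leibniz's rule, noting that $\Psi(-2\pi in)=0$:
$$
\begin{aligned}
|\widehat M_1^*(n)|e^{2\pi ny_1}&\asymp n^{-1/2}|\widehat M_1(n)|e^{2\pi ny_0},\\
|\widehat M_j^*(n)|e^{2\pi ny_1}&\le C_jn^{-1/2}\log^j(n+1)\sum_{l=1}^j|\widehat M_l(n)|e^{2\pi ny_0}.
\end{aligned}
$$
Hence every $M_j^*$ is holomorphic in $|\Im z|<y_1$.

For a periodic function $P$ that is real on $\mathbb R$ and holomorphic in $|\Im z|<y$, Parseval's identity and dyadic summation give
$$\gamma(P)=\inf\Big\{s>0:\sum_{n\ge1}n^{-2s}|\widehat P(n)|^2e^{4\pi ny}<\infty\Big\}.$$
Theorem 2 therefore implies, in the strip $|\Im z|<y_1$,
$$\gamma(M_1^*)=\gamma(M_1)-\tfrac12>0,\qquad\gamma(M_j^*)\le\gamma(M_1^*). \tag{21}$$

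### 7.3. Proof of (a)

The functions $M_1$ and $M_1^*$ have positive growth exponent, so they are not constant. By (19), this settles the means.

By (19) again, the $r$th central moment or cumulant of $\tilde\xi_t$ equals $P(-a_t)+o(1)$, where
$$P=d_rM_1^r+\big(\text{a polynomial in }M_1,\dots,M_r\text{ of total degree at most }r-1\big).$$
Here $d_r=(-1)^{r-1}(r-1)$ for the central moment and $d_r=(-1)^{r-1}(r-1)!$ for the cumulant. Both are non-zero for $r\ge2$.

If $P$ were constant on $\mathbb R$, it would be constant throughout the strip. There we would have
$$|M_1|^r\le C\Big(1+\sum_{j\le r}|M_j|\Big)^{r-1}.$$
Raise this to the power $2/r$, integrate, and use Jensen's inequality:
$$\|M_1\|_t^r\le C\Big(1+\sum_{j\le r}\|M_j\|_t\Big)^{r-1}.$$
By Theorem 2, this gives $r\gamma(M_1)\le(r-1)\gamma(M_1)$, which is impossible. The same argument with (21) treats $\xi_n$. ∎

### 7.4. Proof of (b)

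The height increases exactly when a deepest leaf splits. Hence
$$\mathbb EH_{n+1}-\mathbb EH_n=\frac{\mathbb EF_n}{n},\qquad \frac d{dt}\mathbb E\tilde H_t=\mathbb E\tilde F_t .$$
Put $P(a)=M_1^*(-a)$ and fix $a<a'$. Let $n\to\infty$ with $a_{\log n}\to a$ modulo one, and set $n'=\lfloor ne^{(a'-a)/c}\rfloor$. By (19),
$$\frac{\sum_{n\le l<n'}\mathbb EF_l/l}{\sum_{n\le l<n'}1/l}\longrightarrow c\Big(1+\frac{P(a')-P(a)}{a'-a}\Big).$$
Since $P$ is periodic and non-constant, the difference quotient takes both signs. This proves both inequalities for $\mathbb EF_n$. For $\mathbb E\tilde F_t$, use $M_1$ and integrate over time. ∎

### 7.5. Proof of (c)

As in [3, §§3.2, 4.2], which follows Chauvin and Rouault, we exchange time and generation. Let $T_u$ be the birth time of the node $u$ in the Yule tree. Then $V(u)=c\theta T_u-\theta|u|$ is a non-lattice branching random walk in the boundary case, and it satisfies the moment conditions of [1, 6].

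By [1], $\min_{|u|=k}V(u)-\frac32\log k$ is tight. By Madaule [6, Theorem 1.1], the point process
$$\big\{V(u)-\tfrac32\log k:|u|=k\big\}$$
converges in law. Given a positive random variable $D_\infty$, the limit is a Poisson process of intensity $\lambda_0D_\infty e^y\,dy$ in which each atom $y$ is replaced by an independent copy of $y+\mathcal D$. Here $\lambda_0>0$, and $\mathcal D$ is a point process on $[0,\infty)$.

Let $Z_k(t)$ be the number of leaves at depth $k$ at time $t$. For $s\in[0,1]$, set $\chi_s(r)=1$ for $r<0$ and $\chi_s(r)=se^{-r}$ for $r\ge0$. Conditioning on the birth times in generation $k$ gives
$$\mathbb E\big[s^{Z_k(t)};\tilde H_t\le k\big]=\mathbb E\prod_{|u|=k}\chi_s(t-T_u).$$
If $k-a_t\to x$, then
$$c\theta(t-T_u)=-\theta x-\tfrac32\log c-\big(V(u)-\tfrac32\log k\big)+o(1).$$
The limiting point process almost surely has no atom at any given point. So the expectation converges to $\mathbb E\exp(-K(s)D_\infty e^{-\theta x})$, where
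$$K(s)=\lambda_0c^{-3/2}\int_{-\infty}^0e^y\Big(1-\mathbb E\prod_{d\in\mathcal D}\chi_s\Big(-\frac{y+d}{c\theta}\Big)\Big)dy .$$
The function $K$ is continuous and non-increasing on $[0,1]$.

At $s=1$, the limit is $\phi(x)$ by (K1), so $K(1)>0$. For general $s$, the limit is therefore $\phi(x-\sigma(s))$, where $\sigma(s)=\theta^{-1}\log(K(s)/K(1))$. At $s=0$ the expectation is $\mathbb P(\tilde H_t\le k-1)$, so $\sigma(0)=1$. Thus $\sigma$ takes every value in $[0,1]$.

The quantity $\mathbb E[1-s^{Z_k(t)};\tilde H_t\le k]$ lies between $0$ and $\mathbb P(\tilde H_t=k)$. By tightness, we may sum its limits over $k$. Using (11), we obtain
$$1-\mathbb Es^{\tilde F_t}=\sigma(s)+M_1(-a_t-\sigma(s))-M_1(-a_t)+o(1).$$

If $\tilde F_t$ converged in law, then $M_1(x-\sigma)-M_1(x)$ would be independent of $x$ for every $\sigma\in[0,1]$. Its mean over a period is zero, so $M_1$ would be constant. This contradicts Theorem 2.

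Finally, if $F_n$ converged in law, so would $\tilde F_t=F_{N_t}$. ∎
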